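\documentclass[a4paper, 11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\F{\mathbb{F}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[The Waring Problem over Commutative Rings]{The Waring Problem for Matrices over Commutative Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a commutative ring, let $k\ge 2$, and let $n\ge\max\{k,11\}$. Every matrix in $M_n(R)$ that is a sum of $k$th powers is a sum of three $k$th powers. In particular, every $n\times n$ integer matrix is a sum of three $k$th powers. This lowers Richman's bound of seven to the best possible value.
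\end{abstract}
\maketitle

\section{Introduction}

By Hilbert's solution of Waring's problem, for each $k$ a bounded number of $k$th powers suffices to represent all positive integers. The bound grows exponentially with $k$. In large noncommutative structures the number of terms tends to be an absolute constant, and the real task is to determine it. Larsen, Shalev, and Tiep \cite{LST} showed that two values of a nontrivial word are enough in all sufficiently large finite simple groups. Bre\v sar and \v Semrl \cite{BS} showed that two differences of values of a polynomial that is not scalar-valued on $M_n(\mathbb C)$ represent all trace zero matrices, while one difference may not. For later developments see \cite{BM, BV}. We are concerned with an older version of the problem, namely with sums of $k$th powers of matrices over $\Z$ or over an arbitrary commutative ring.

We first fix the setting. Throughout, $R$ is a commutative ring with unity and $k\ge 2$ is an integer. Put
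$$T_k(R)=\Bigl\{\sum_{d\mid k} d\,a_d^{k/d}\ \Big|\ a_d\in R\Bigr\}.$$
This is an additive subgroup of $R$ which contains $1$ and the trace of every $k$th power of a matrix over $R$ (Lemma \ref{ghost}). In particular, $T_k(\Z)=\Z$.

Sums of squares of matrices were studied by Griffin and Krusemeyer \cite{GK} and by Newman \cite{N}, and Vaserstein \cite{V1} proved that every integer matrix of size at least $2$ is a sum of three squares. Higher powers were taken up by Vaserstein \cite{V2} and Richman \cite{R}. For $n\ge k$, Richman characterized the sums of $k$th powers in $M_n(R)$ by a condition on the trace, and proved that each of them is a sum of \emph{seven} $k$th powers. Later work has mostly dealt with trace conditions, orders in number fields, and particular exponents; see \cite{KG, KK}, and \cite{KG} also for a result of Wadikar and Katre on four cubes. As far as we know, seven has remained the best general bound in this range, and the least possible number has not been found for any $k\ge3$. We show that this number is three.

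\begin{theorem}\label{main}
Let $R$ be a commutative ring, let $k\ge 2$, and let $n\ge\max\{k,11\}$. The following conditions are equivalent for $A\in M_n(R)$:
\begin{enumerate}
\item[{\rm (i)}] $A$ is a sum of $k$th powers in $M_n(R)$;
\item[{\rm (ii)}] $\tr A\in T_k(R)$;
\item[{\rm (iii)}] $A$ is a sum of three $k$th powers in $M_n(R)$.
\end{enumerate}
In particular, every matrix in $M_n(\Z)$ is a sum of three $k$th powers.
\end{theorem}

\begin{theorem}\label{main2}
Let $k\ge 2$ and $n\ge 3$.
\begin{enumerate}
\item[{\rm (a)}] There exist a finite commutative ring $R$ and a trace zero matrix in $M_n(R)$ which is not a sum of two $k$th powers.
\item[{\rm (b)}] If some prime divisor of $k$ does not divide $n$, then some scalar matrix in $M_n(\Z)$ is not a sum of two $k$th powers.
\end{enumerate}
\end{theorem}

Thus three is optimal for every pair $(k,n)$ covered by Theorem \ref{main}. Also, for every $k\ge2$, three is the least number of $k$th powers that represents all integer matrices of all sufficiently large sizes. The equivalence of (i) and (ii) is Richman's, and for even $k$ the example in (b) goes back to \cite{GK}. Our proofs do not use these papers.

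The starting point of the proof of Theorem \ref{main} is the idea behind \cite[Theorem 2.9]{BS}. A block triangular matrix whose diagonal blocks have disjoint spectra is similar to its block diagonal part. Hence one upper and one lower triangular summand, taken from fixed similarity classes, can absorb everything outside the diagonal blocks. In \cite{BS} the diagonal blocks are then handled by two more summands and a similarity to a matrix with zero diagonal. Such a similarity is not available over $\Z$. Instead, we place one large companion block in each of the first two summands and shift these blocks by one position against each other. What remains of $A$ is then confined to an $(n-2)\times 2$ rectangle off the diagonal. A third block triangular summand absorbs this rectangle and also carries the trace. The details are given in Section \ref{upper}.

Section \ref{lower} contains the proof of Theorem \ref{main2}.

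Section \ref{related} is devoted to two further results and to open problems. We show that the size may be much smaller than the exponent: three $k$th powers suffice as soon as $n\ge C\sqrt k\,(\log k)^2$, with $C$ an absolute constant (Theorem \ref{small}). We also show that, for each $k$, two $k$th powers suffice in all but finitely many finite simple rings (Corollary \ref{simple}).

\section{Proof of Theorem \ref{main}}\label{upper}

We will deduce Theorem \ref{main} from Theorem \ref{three}, a statement on sums of three similarity classes. Three lemmas on matrices prepare for that theorem, and three arithmetic lemmas will let us apply it to $k$th powers.

Similarity always means conjugation by an invertible matrix over $R$. For a monic polynomial $h=t^m+h_{m-1}t^{m-1}+\dots+h_0$, we write $C_h$ for its companion matrix, with ones on the subdiagonal and last column $(-h_0,\dots,-h_{m-1})^T$.

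The first lemma is the special case of the Sylvester--Rosenblum principle \cite[Lemma 2.8]{BS} that we need. It holds over any $R$.

\begin{lemma}\label{syl}
Let $M$ be a square matrix over $R$ and let $\varepsilon\in R$. If $M-\varepsilon I$ is invertible, then all block matrices of the forms
$$\begin{bmatrix} M&*\\ 0&\varepsilon I\end{bmatrix},\qquad
\begin{bmatrix} M&0\\ *&\varepsilon I\end{bmatrix},\qquad
\begin{bmatrix} \varepsilon I&*\\ 0&M\end{bmatrix},\qquad
\begin{bmatrix} \varepsilon I&0\\ *&M\end{bmatrix}$$
are similar to $M\oplus\varepsilon I$.
\end{lemma}

\begin{proof}
We have
$$\begin{bmatrix} I&-S\\ 0&I\end{bmatrix}
\begin{bmatrix} M&0\\ 0&\varepsilon I\end{bmatrix}
\begin{bmatrix} I&S\\ 0&I\end{bmatrix}
=\begin{bmatrix} M&(M-\varepsilon I)S\\ 0&\varepsilon I\end{bmatrix},$$
and $(M-\varepsilon I)S$ can be any matrix of its size. This settles the first form. The second follows by transposition, and the other two by interchanging the blocks.
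\end{proof}

Call a square matrix \emph{Hessenberg} if it has ones on the subdiagonal and zeros below it. The next lemma is a form of the classical pole assignment argument; compare \cite{FL}. Its combination with a summand that has a free column is familiar from work on nil-clean matrices \cite{BCDM}.

\begin{lemma}\label{hess}
Let $H\in M_m(R)$ be Hessenberg and let $h\in R[t]$ be monic of degree $m$, with $\tr C_h=\tr H$. Then the first $m-1$ entries of the last column of $H$ can be changed so that the resulting matrix is similar to $C_h$.
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_m$ be the standard basis of $R^m$ and put $v_i=H^{i-1}e_1$ for $1\le i\le m$. Then $v_i-e_i$ lies in the span of $e_1,\dots,e_{i-1}$, so the $v_i$ form a basis. Let $H'$ be obtained from $H$ by replacing the last column with a vector $y$. Then
$$H'v_i=v_{i+1}\quad (i<m),\qquad H'v_m=y+H(v_m-e_m).$$
Choose $y$ so that $H'v_m=-\sum_{i=1}^{m}h_{i-1}v_i$. Then $H'$ is similar to $C_h$. As $\tr H'=\tr H$, the $(m,m)$ entry has not changed.
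\end{proof}

\begin{lemma}\label{two}
Let $n\ge 3$, and let $h_1,h_2\in R[t]$ be monic of degree $n-1$ with invertible constant terms. If $A\in M_n(R)$ and $\tr A=\tr C_{h_1}+\tr C_{h_2}$, then
$$A=H_1+H_2+E,$$
where $H_i$ is similar to $C_{h_i}\oplus 0$, and the $(i,j)$ entry of $E$ is zero unless $2\le i\le n-1$ and $j\in\{1,n\}$.
\end{lemma}

\begin{proof}
We first write $A=U+L$, where
\begin{itemize}
\item the first column of $U$ is zero, and its lower right $(n-1)\times(n-1)$ block $U_0$ is Hessenberg;
\item the last column of $L$ is zero, and its upper left $(n-1)\times(n-1)$ block $L_0$ is the transpose of a Hessenberg matrix.
\end{itemize}
For $n=5$ the shapes are
$$U=\begin{bmatrix}
0&*&*&*&*\\ 0&*&*&*&\bullet\\ 0&1&*&*&\bullet\\ 0&0&1&*&\bullet\\ 0&0&0&1&*
\end{bmatrix},\qquad
L=\begin{bmatrix}
*&1&0&0&0\\ \bullet&*&1&0&0\\ \bullet&*&*&1&0\\ \bullet&*&*&*&0\\ *&*&*&*&0
\end{bmatrix},$$
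where both $*$ and $\bullet$ denote unrestricted entries. Such a decomposition exists because $U$ is unrestricted above the diagonal and at $(n,n)$, while $L$ is unrestricted below the diagonal and at $(1,1)$. The $(2,2)$ entry of $A$ can be split between $U$ and $L$ at will, so we may arrange that $\tr U_0=\tr C_{h_1}$. Then $\tr L_0=\tr C_{h_2}$.

By Lemma \ref{hess}, changing the entries $(i,n)$ of $U$ with $2\le i\le n-1$ makes $U_0$ similar to $C_{h_1}$. Call the new $n\times n$ matrix $H_1$. The block $L_0$ becomes Hessenberg when the order of the basis is reversed, and its first column then becomes the last one. Hence changing the entries $(i,1)$ of $L$ with $2\le i\le n-1$ makes $L_0$ similar to $C_{h_2}$. Call the new matrix $H_2$. The changed entries are those marked $\bullet$, so $E=A-H_1-H_2$ has the required form. Since $C_{h_i}$ is invertible, Lemma \ref{syl} shows that $H_i$ is similar to $C_{h_i}\oplus 0$.
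\end{proof}

We turn to traces of $k$th powers. For a power series $P\in 1+tR[[t]]$, let $w(P)$ be the coefficient of $t^k$ in $-tP'/P$. This is the $k$th ghost component from the theory of Witt vectors. It depends only on $P$ modulo $t^{k+1}$, and
$$w(PQ)=w(P)+w(Q).$$
For $j\ge1$ we may therefore define the additive group
$$G_j=\{w(P)\mid P\in 1+t^jR[[t]]\}.$$
We record two standard facts.

\begin{lemma}\label{ghost}
We have
$$G_j=\Bigl\{\sum_{d\mid k,\ d\ge j} d\,a_d^{k/d}\ \Big|\ a_d\in R\Bigr\},$$
and in particular $G_1=T_k(R)$. Moreover, $\tr X^k=w(\det(I-tX))$ for every square matrix $X$ over $R$.
\end{lemma}

\begin{proof}
Matching one coefficient at a time, we can write every $P\in 1+t^jR[[t]]$ as $\prod_{d\ge j}(1-a_dt^d)$. Now $w(1-at^d)$ equals $d\,a^{k/d}$ if $d\mid k$, and $0$ otherwise. This gives the first assertion. The second is Newton's identity.
\end{proof}

Say that $P$ is a \emph{unit polynomial of degree $r$} if $P=1+p_1t+\dots+p_rt^r$ with $p_r$ invertible. Such a $P$ equals $\det(I-tX)$, where $X\in\GL_r(R)$ is the companion matrix of $t^r+p_1t^{r-1}+\dots+p_r$. So $w(P)$ is the trace of the $k$th power of an invertible $r\times r$ matrix.

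\begin{lemma}\label{trace}
If $r\ge\max\{k-2,9\}$, then every $\tau\in T_k(R)$ equals $\tr X^k$ for some $X\in\GL_r(R)$.
\end{lemma}

\begin{proof}
Write $\tau=\sum_{d\mid k}d\,a_d^{k/d}$. We need a unit polynomial $P$ of degree $r$ with $w(P)=\tau$. If $k\le 8$, then $r>k$, and we may take any such polynomial that is congruent to $\prod_{d\mid k}(1-a_dt^d)$ modulo $t^{k+1}$.

Let $k\ge 9$, and put $j=\lfloor k/2\rfloor+1$ and $s=k-j$. Then $4\le s<j<r$. Since $k-2s\in\{1,2\}$, the number $s$ does not divide $k$. Consider
$$Q=(1-bt^s)\prod_{d\mid k,\ d<k}(1-a_dt^d).$$
The coefficient of $t^s$ in $1/Q$ is $b$ plus a quantity independent of $b$. We choose $b\in R$ so that this coefficient is $1$. Note that $w(Q)=\tau-ka_k$.

Let $P_0$ be a unit polynomial of degree $r$ with $P_0\equiv Q \pmod{t^j}$. Then $w(P_0)-w(Q)\in G_j=kR$, so $\tau=w(P_0)+kc$ for some $c\in R$. Put
$$P=P_0-ct^j=P_0(1-W),\qquad W=ct^j/P_0.$$
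This is again a unit polynomial of degree $r$. As $2j>k$, we have $tW'/(1-W)\equiv tW'\pmod{t^{k+1}}$. Hence $w(1-W)$ is $kc$ times the coefficient of $t^s$ in $1/P_0$. That coefficient is $1$, because $s<j$. Thus $w(P)=w(P_0)+kc=\tau$.
\end{proof}

It remains to find companion matrices that are $k$th powers. Call $m$ \emph{admissible} if, for some $L$ coprime to $k$, the polynomial $t^L-1$ has a monic divisor $h\in\Z[t]$ of degree $m$. In that case $C_h^L=I$, so $C_h$ is invertible and is the $k$th power of one of its own powers.

If $a$ and $b$ are coprime positive integers, then $(t^a-1)(t^b-1)/(t-1)^i$ divides $t^{ab}-1$ for $i=1,2$. Consequently,
\begin{equation}\label{ab}
\gcd(a,b)=\gcd(ab,k)=1\ \Longrightarrow\ a+b-1\text{ and }a+b-2\text{ are admissible}.
\end{equation}

\begin{lemma}\label{adm}
Every $m\ge\max\{k-1,10\}$ is admissible.
\end{lemma}

\begin{proof}
Suppose first that $k$ is odd. If $m=k-1$, take $h=t^m-1$. Let $m\ge k$. By the Chinese remainder theorem there is an $a$ with $1\le a<k$ such that $a\not\equiv0,m\pmod p$ for all primes $p\mid k$. Put $b=m-a$. Then $a$ and $b$ are positive and coprime to $k$. After interchanging them if necessary, the power of $2$ dividing $a$ is at most that dividing $b$. Then $t^a-1$ and $t^b+1$ have no common complex root, so their product divides $t^{2ab}-1$.

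Now let $k$ be even, and let $2M$ be the even one of $m+1$ and $m+2$. Thus $M\ge k/2$ and $M\ge 6$. It is enough to find $\delta$ with $0<\delta<M$ such that all prime factors of $\delta$ divide $k$ and both $M-\delta$ and $M+\delta$ are coprime to $k$. Indeed, a common prime factor of these two numbers would divide $2\delta$ and hence $k$. They are therefore coprime, and \eqref{ab} applies. There are three cases.

If $\gcd(M,k)>1$, let $\delta$ be the product of the primes that divide $k$ but not $M$. Each prime factor of $k$ divides exactly one of $M$ and $\delta$. Also $\delta\le k/2\le M$, and $\delta\ne M$ since $\gcd(\delta,M)=1$.

If $\gcd(M,k)=1$ and $k$ has a prime factor $p\ge5$, let $k'$ be the product of the other prime factors of $k$. Since $2\not\equiv\pm1\pmod p$, at least one of $k'$ and $2k'$ is not congruent to $\pm M$ modulo $p$. Take it as $\delta$, and note that $\delta\le 2k/5<M$.

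Finally, if $\gcd(M,k)=1$ and $k$ has no prime factor $p\ge 5$, let $\delta\in\{2,6\}$ be the product of the prime factors of $k$. Here $M$ is odd, so $M\ge7>\delta$.
\end{proof}

We can now state the result on similarity classes. The matrix $B$ in it is subject to no condition other than invertibility.

\begin{theorem}\label{three}
Let $n\ge3$, let $h_1,h_2\in R[t]$ be monic of degree $n-1$ with invertible constant terms, and let $B\in\GL_{n-2}(R)$. Every $A\in M_n(R)$ with
$$\tr A=\tr C_{h_1}+\tr C_{h_2}+\tr B$$
is a sum of three matrices that are similar to $C_{h_1}\oplus0$, $C_{h_2}\oplus0$, and $B\oplus0\oplus0$, respectively.
\end{theorem}

\begin{proof}
Let $B'=0\oplus B\oplus0$, so that $B$ occupies the rows and columns $2,\dots,n-1$. Lemma \ref{two}, applied to $A-B'$, gives
$$A=H_1+H_2+(B'+E).$$
If we order the indices as $2,\dots,n-1,1,n$, then $B'+E$ takes the form
$$\begin{bmatrix}B&*\\0&0\end{bmatrix}.$$
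By Lemma \ref{syl}, it is similar to $B\oplus0\oplus0$.
\end{proof}

\begin{corollary}\label{crit}
Let $n\ge3$. Suppose that $n-1$ is admissible and that every element of $T_k(R)$ equals $\tr X^k$ for some $X\in\GL_{n-2}(R)$. Then every $A\in M_n(R)$ with $\tr A\in T_k(R)$ is a sum of three $k$th powers.
\end{corollary}

\begin{proof}
Take a monic $h\in\Z[t]$ of degree $n-1$ such that $C_h$ is an invertible $k$th power. Since $T_k(R)$ is a group containing $1$, there is an $X\in\GL_{n-2}(R)$ with $\tr X^k=\tr A-2\tr C_h$. Apply Theorem \ref{three} with $h_1=h_2=h$ and $B=X^k$. Each of the three summands is similar to a $k$th power, and so is a $k$th power.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (iii) implies (i), and (i) implies (ii) by Lemma \ref{ghost}. If $n\ge\max\{k,11\}$, then Lemmas \ref{trace} and \ref{adm} verify the hypotheses of Corollary \ref{crit}. Hence (ii) implies (iii).
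\end{proof}

\section{Proof of Theorem \ref{main2}}\label{lower}

A $k$th power is a $p$th power for every prime $p\mid k$, so it suffices to consider prime exponents. Both parts rest on the observation that if $X^p+Y^p$ is scalar, then $X^p$ commutes with $X$ and $Y$. In part (a) with $p=2$ we also use the element $XY+YX$, in the manner of \cite[Lemma 3.1]{BS}.

\begin{lemma}\label{point}
Let $K$ be a field, let $p$ be a prime not dividing $n$, and let $X,Y\in M_n(K)$ and $c\in K$ satisfy $X^p+Y^p=cI$. Then there exist an extension $F/K$ of finite degree prime to $p$ and elements $x,y\in F$ such that $x^p+y^p=c$ and $x^p$ is an eigenvalue of $X^p$.
\end{lemma}

\begin{proof}
Regard $K^n$ as a module over the algebra generated by $X$ and $Y$. It has a composition factor $V$ whose dimension is prime to $p$. The central element $X^p$ induces an endomorphism $z$ of $V$, and $F=K[z]$ is a field by Schur's lemma. Both $[F:K]$ and $d=\dim_FV$ are prime to $p$. The maps induced by $X$ and $Y$ on $V$ are $F$-linear, and their $p$th powers are the scalars $z$ and $c-z$. Taking determinants over $F$, we see that $z^d$ and $(c-z)^d$ are $p$th powers in $F$. Since $p\nmid d$, so are $z$ and $c-z$.
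\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
(a) Let $p$ be a prime divisor of $k$. Let $B_1,\dots,B_N$ be a basis of the space of trace zero matrices in $M_n(\F_p)$, so that $N=n^2-1$, and put
$$R=\F_p[v_1,\dots,v_N]/(v_1,\dots,v_N)^2,\qquad A=\sum_{i=1}^N v_iB_i.$$
Suppose that $A=X^p+Y^p$. Write $X=X_0+\sum v_iX_i$ and $Y=Y_0+\sum v_iY_i$, with all coefficients in $M_n(\F_p)$. The identity $\sum_{j=0}^{p-1}\alpha^j\beta^{p-1-j}=(\alpha-\beta)^{p-1}$ holds in $\F_p[\alpha,\beta]$. Applying it to left and right multiplication, we obtain $X_0^p+Y_0^p=0$ and
\begin{equation}\label{lin}
B_i=(\ad X_0)^{p-1}(X_i)+(\ad Y_0)^{p-1}(Y_i),\qquad i=1,\dots,N.
\end{equation}
If a matrix $D$ commutes with $X_0$ and $Y_0$, then \eqref{lin} gives $\tr(DB_i)=0$ for all $i$. So only scalar matrices commute with both $X_0$ and $Y_0$.

In particular, $X_0^p=zI$ with $z\in\F_p$. The matrices $N_1=X_0-zI$ and $N_2=Y_0+zI$ then satisfy $N_i^p=0$, and hence $(\ad N_i)^p=\ad(N_i^p)=0$. By the Jordan form, $(\ad N_i)^{p-1}$ has rank at most $n^2/p$. Now \eqref{lin} yields $n^2-1\le 2n^2/p$, which forces $p=2$.

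The matrix $N_1N_2+N_2N_1$ now commutes with $N_1$ and $N_2$, so it is $0$ or $I$. If it is $0$, then $N_1$ and $N_2$ commute with each other. They are therefore scalar, and every matrix commutes with both, a contradiction. If it is $I$, then $N_1N_2,\ N_1,\ N_2,\ N_2N_1$ form a system of $2\times2$ matrix units. Their centralizer is isomorphic to $M_{n/2}(\F_2)$ and contains nonscalar matrices, since $n>2$. This is again a contradiction.

(b) Let $p$ be a prime with $p\mid k$ and $p\nmid n$. If $p=2$, then Lemma \ref{point} with $K=\mathbb R$ shows that $-I$ is not a sum of two squares.

Let $p$ be odd, and suppose that $X^p+Y^p=pI$ in $M_n(\Z)$. Lemma \ref{point} with $K=\Q_p$ gives an extension $F/\Q_p$ of degree prime to $p$ and elements $x,y\in F$ with $x^p+y^p=p$. They lie in the valuation ring $\mathcal O$ of $F$, because $x^p$ is an eigenvalue of an integer matrix. As $p$ is odd, $(\alpha+\beta)^p-\alpha^p-\beta^p$ is divisible by $p(\alpha+\beta)$ in $\Z[\alpha,\beta]$. Thus $s=x+y$ satisfies
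$$s^p=p(1+su)\quad\text{for some }u\in\mathcal O.$$
It follows that $s$ is a nonunit, and so $1+su$ is a unit. The ramification index of $F/\Q_p$ is then divisible by $p$, which is impossible.
\end{proof}

\section{Related results and open problems}\label{related}

\subsection{Matrices of size smaller than the exponent}
The hypothesis $n\ge k$ comes from the need to realize all possible traces. This can be done far more economically by using trinomials.

\begin{theorem}\label{small}
There is an absolute constant $C$ such that Theorem \ref{main} remains true under the hypothesis $n\ge C\sqrt k\,(\log k)^2$ in place of $n\ge\max\{k,11\}$.
\end{theorem}

\begin{proof}
We verify the two hypotheses of Corollary \ref{crit}. All implied constants are absolute.

\emph{Admissibility.} Let $N$ be the even one of $n$ and $n+1$, and let $\omega$ be the number of odd primes dividing $kN$. We count the integers $a\in[1,N]$ for which $a(N-a)$ is coprime to $kN$. One residue class is excluded modulo $2$, and at most two modulo each of the $\omega$ odd primes. The $i$th odd prime is at least $2i+1$. By inclusion and exclusion, the count is at least
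$$\frac N2\prod_{i=1}^{\omega}\Bigl(1-\frac2{2i+1}\Bigr)-2\cdot3^\omega=\frac N{4\omega+2}-2\cdot 3^\omega.$$
If $C$ is large, then $N$ is large and $k\le N^2$. Hence $\omega!\le N^3$, so $\omega=O(\log N/\log\log N)$ and the count is positive. By \eqref{ab} with $b=N-a$, the number $n-1$ is admissible.

\emph{Traces.} Let $\mathcal D$ be the set of divisors $d$ of $k$ for which $k/d$ is $1$ or a prime power. Then $|\mathcal D|\le1+\log_2k$. If $d\mid k$, $e=k/d$, and $p$ is a prime factor of $e$, then
\begin{equation}\label{higher}
dp\,c^e=dp\,(c^p)^{k/(dp)}\in G_{d+1}\qquad(c\in R).
\end{equation}
If $e$ has two distinct prime factors, it follows that $dc^e\in G_{d+1}$. By Lemma \ref{ghost}, we thus have $G_d=G_{d+1}$ for all $d\notin\mathcal D$. For $d\in\mathcal D$, each element of $G_d$ is congruent modulo $G_{d+1}$ to $dc^{k/d}$ for some $c\in R$. Also $G_{k+1}=0$.

We claim that for each $d\in\mathcal D$ there are unit polynomials $P_{d,c}$, $c\in R$, of a common degree $r_d=O(\sqrt k\log k)$, such that
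\begin{equation}\label{claim}
w(P_{d,c})\equiv dc^{e}\pmod{G_{d+1}},\qquad e=k/d.
\end{equation}
By Bertrand's postulate there are two primes in $(\sqrt k,4\sqrt k\,]$. They cannot both divide $k$, so we may fix one, $\ell$, that does not. If $d<\ell$, then $P_{d,c}=1-ct^d-t^{d+1}$ satisfies \eqref{claim}.

Let $d>\ell$, and let $\mu$ be the least positive integer that does not divide $\lfloor d/\ell\rfloor$. Since ${\rm lcm}(1,\dots,\mu-1)\le k$, Chebyshev's estimate gives $\mu=O(\log k)$. The remainder $j$ of $d$ modulo $\mu\ell$ satisfies $\ell<j<\mu\ell$. Put
$$P_{d,c}=1-ct^j-t^{\mu\ell}.$$
Expanding the logarithm over $\Q[c]$, with $c$ an indeterminate, we obtain the following identity with integer coefficients:
$$w(P_{d,c})=\sum_{\substack{u,v\ge0\\ u\mu\ell+vj=k}}\frac k{u+v}\binom{u+v}{v}c^v.$$
In any term, $vj\equiv k=ed\equiv ej\pmod\ell$ and $\ell\nmid j$, so $v\equiv e\pmod \ell$. Both $v$ and $e$ are less than $k/\ell<\ell$, and hence $v=e$. There is thus exactly one term, and in it $u=e(d-j)/(\mu\ell)$ is a multiple of $e$. Therefore
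$$w(P_{d,c})=d\beta c^e,\qquad\beta=\binom{u+e-1}{e-1}=\prod_{i=1}^{e-1}\Bigl(1+\frac ui\Bigr).$$
If $e=1$, then $\beta=1$. If $e$ is a power of the prime $p$, then each $u/i$ is divisible by $p$ in the localization $\Z_{(p)}$, so $\beta\equiv1\pmod p$. Together with \eqref{higher}, this proves \eqref{claim}.

If $C$ is large, then $r_0=n-2-\sum_{d\in\mathcal D}r_d$ is nonnegative. Given $\tau\in T_k(R)$, we have $\tau-r_0\in G_1$. Using \eqref{claim}, choose $c_d\in R$ successively, in increasing order of $d\in\mathcal D$, so that
$$\tau-r_0-\sum_{d'\in\mathcal D,\ d'\le d}w(P_{d',c_{d'}})\in G_{d+1}.$$
Then $P=(1-t)^{r_0}\prod_{d\in\mathcal D}P_{d,c_d}$ is a unit polynomial of degree $n-2$ with $w(P)=\tau$.
\end{proof}

\begin{remark}
The lower bound on $n$ cannot be made independent of $k$. Given $n$, take a prime $p>3n+1$ and $k=n\,|\GL_n(\F_p)|$. All $k$th powers in $M_n(\F_p)$ are idempotent, so their traces lie in $\{0,1,\dots,n\}$. An integer matrix of trace $3n+1$ is therefore not a sum of three $k$th powers.
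\end{remark}

\begin{question}
Can the exponent $1/2$ of $k$ in Theorem \ref{small} be lowered?
\end{question}

\subsection{The case of finite fields}
The ring in Theorem \ref{main2}(a) is finite, but it is not a field. Larsen conjectured that every square matrix over $\F_q$ is a sum of two $k$th powers if $q$ is large in terms of $k$. This was proved by Kishore \cite{K} and Kishore and Singh \cite{KS}. Kishore, Vasiu, and Zhan \cite{KVZ} showed that $q\ge(k-1)^4+6k$ suffices for all sizes; for finite local rings see \cite{CKS}. For small fields, Breaz \cite{Br} obtained three $k$th powers when $q\ne2$ and $q^n>(k-1)^4$, and two when, in particular, $k<q$ and $n\ge 7$. We obtain two over every finite field, since over a field a similarity can usually do the work of the third summand.

\begin{theorem}\label{finite}
If $n\ge10$ and $q^n>81k^4$, then every matrix in $M_n(\F_q)$ is a sum of two $k$th powers.
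\end{theorem}

\begin{proof}
Let $m\ge n-3$ and $c\in\F_q$. We first find a monic irreducible $h\in\F_q[t]$ of degree $m$ such that $C_h$ is a $k$th power with trace $c$. For every nontrivial additive character $\psi$ of $\F_{q^m}$ we have $|\sum_x\psi(x^k)|\le(k-1)q^{m/2}$ \cite[Theorem 5.32]{LN}. Hence at least $q^{m-1}-kq^{m/2}$ elements $x\in\F_{q^m}$ satisfy ${\rm Tr}_{\F_{q^m}/\F_q}(x^k)=c$. Fewer than $2kq^{m/2}$ elements $x$ have $x^k$ in a proper subfield containing $\F_q$. As $q^{m-2}\ge q^{n/2}>9k^2$, some $x^k$ has trace $c$ and degree $m$ over $\F_q$. Its minimal polynomial is the required $h$. Below, $h_1$ and $h_2$ always denote polynomials of this kind.

Let $A\in M_n(\F_q)$. Suppose first that $A=\lambda I$. Since $q^n>(k-1)^4$, every element of $\F_{q^n}$ is a sum of two $k$th powers \cite{S}. The embedding $\F_{q^n}\subseteq M_n(\F_q)$ settles this case.

Next, let $A-\lambda I$ have rank one. Choose $h_1,h_2$ of degrees $n$ and $n-1$ with $\tr C_{h_1}+\tr C_{h_2}=\tr A$. The cyclic matrix $\lambda I-(C_{h_2}\oplus0)$ is similar to some $C_g$, and $g\ne h_1$ because $g(\lambda)=0$. So $C_{h_1}-C_g$ has rank one and the same trace as $A-\lambda I$, and these two matrices are therefore similar. Thus $A$ is similar to $C_{h_1}+(\lambda I-C_g)$, which is a sum of two $k$th powers.

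In all remaining cases there are vectors $v_1,v_2$ such that $v_1,v_2,Av_1,Av_2$ are linearly independent. To see this, consider the rational canonical form of $A$. If it has two blocks of size at least $2$, take their cyclic vectors. Otherwise its largest block has size at least $3$; let $v$ be a cyclic vector of that block. If the size is at least $4$, take $v$ and $A^2v$. If it is $3$, take $v$ and $Av+v'$, where $v'\neq 0$ belongs to another block.

Choose a basis that begins with $v_1,v_2,Av_1-2v_1$ and ends with $Av_2-2v_2$. In this basis,
$$A=\begin{bmatrix}2I_2&*\\ J&A'\end{bmatrix},$$
where the two columns of $J$ are the first and the last standard basis vectors of $\F_q^{n-2}$. Choose $h_1,h_2$ of degree $n-3$ with $\tr C_{h_1}+\tr C_{h_2}=\tr A'$. Lemma \ref{two}, applied to the transpose of $A'$, gives $A'=H_1+H_2+E$. Here $H_i$ is similar to $C_{h_i}\oplus0$, and $E$ vanishes outside its first and last rows, as well as in its first and last columns. This means that $E=JS$ for a matrix $S$ with $SJ=0$. Consequently,
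$$\begin{bmatrix}I_2&S\\0&I\end{bmatrix}A\begin{bmatrix}I_2&-S\\0&I\end{bmatrix}
=\begin{bmatrix}2I_2&*\\ J&H_1+H_2\end{bmatrix}
=\begin{bmatrix}I_2&*\\0&H_1\end{bmatrix}+\begin{bmatrix}I_2&0\\ J&H_2\end{bmatrix}.$$
Since $h_i(1)\ne0$, the matrix $H_i-I$ is invertible. By Lemma \ref{syl}, the two summands are similar to $H_i\oplus I_2$, and so they are $k$th powers.
\end{proof}

Theorem \ref{finite} and the result of \cite{KVZ} quoted above leave only finitely many pairs $(n,q)$. By Wedderburn's theorems, we obtain the following counterpart of \cite{LST} for powers in rings.

\begin{corollary}\label{simple}
For each $k$, in every sufficiently large finite simple unital ring every element is a sum of two $k$th powers.
\end{corollary}

\subsection{Problems on integer matrices and on small sizes}
For $n\ge\max\{k,11\}$, the least number of $k$th powers needed in $M_n(\Z)$ is at most three, and it equals three unless every prime factor of $k$ divides $n$. We have not determined it in this last case. Scalar matrices give no obstruction when $k\mid n$, since $cI_k$ is the $k$th power of the companion matrix of $t^k-c$.

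\begin{question}
If $n$ is a sufficiently large multiple of $k$, is every matrix in $M_n(\Z)$ a sum of two $k$th powers?
\end{question}

Theorem \ref{main} omits finitely many pairs from Richman's range $n\ge k$. Corollary \ref{crit} applies to some of them, but not to all.

\begin{question}
Does Theorem \ref{main} hold whenever $2\le k\le n\le10$?
\end{question}

\end{document}
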